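\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip{\it #1}\par\noindent}

\begin{document}

\title{The Density Theorem for Long Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clique density theorem gives the asymptotically smallest number of
$r$-cliques in a graph of prescribed edge density. For odd cycles other than the
triangle, and edge densities above $\frac12$, the corresponding minimum has been
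known only at the Tur\'an densities $1-\frac1k$.

For the remaining densities, Bennett, Dudek, Lidick\'y, and Pikhurko proposed a
candidate in the case of the five-cycle: the join of several independent sets of
equal size with a regular bipartite graph.

We prove that this construction is optimal at every edge density for all odd
cycles whose length exceeds an absolute constant, and we find all minimisers. For
each shorter odd cycle, starting with the five-cycle, we obtain the same
conclusion on an interval to the right of $1-\frac1k$ for every $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Bipartite graphs contain no odd cycles and can have edge density $\frac12$. Above
this density, a positive proportion of all conceivable cycles of any fixed odd
length $m$ must be present. This raises the question how few $m$-cycles a graph
with $n$ vertices and at least $\frac12pn^2$ edges can have, when $p>\frac12$ is
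fixed and $n$ is large.

Suppose that
\begin{equation}\label{eq:range}
1-\tfrac1k<p<1-\tfrac1{k+1}\qquad\text{for an integer }k\ge2\,.
\end{equation}
For $m=5$, Bennett, Dudek, Lidick\'y, and Pikhurko~\cite[Section 4]{BDLP}
proposed the following construction. Take $k-1$ independent sets of size $an$ and
an $rn$-regular bipartite graph on $bn$ further vertices, and add all edges
between these $k$ classes. Up to rounding, the resulting graph exists and has the
required order and size if $a,b\ge0$ and
\[
(k-1)a+b=1\,,\qquad 0\le r\le\tfrac b2\,,\qquad 1-(k-1)a^2-b^2+br=p\,.
\]
We call such triples $(a,b,r)$ \emph{admissible}; they form a compact
one-parameter family. For odd~$m$, summing the $m$-th powers of the eigenvalues
shows that the number of closed walks of length $m$ is $n^m$ times
\begin{equation}\label{eq:F}
z_1^m+z_2^m-(k-2)a^m-r^m\,,
\end{equation}
where $z_1,z_2$ are the roots of $\bigl(z-(k-2)a\bigr)(z-r)=(k-1)ab$. Let
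$F_m(p)$ be the minimum of~\eqref{eq:F} over all admissible triples. Extended to
all odd lengths, the proposal reads as follows.

\begin{conj}\label{conj}
Let $m\ge5$ be odd and let $p$ satisfy~\eqref{eq:range}. Every graph with $n$
vertices and at least $\frac12pn^2$ edges has at least $F_m(p)\,n^m$ closed walks
of length~$m$.
\end{conj}

Our main result settles this for all but finitely many odd cycles.

\begin{thm}\label{thm:long}
There is an absolute constant $m_0$ such that Conjecture~\ref{conj} holds for
every odd $m\ge m_0$ and all $k$ and $p$.
\end{thm}

We do not compute $m_0$, and for $m<m_0$ we do not prove the conjecture in full.
For these lengths we have the following partial result.

\begin{thm}\label{thm:short}
For every odd $m\ge5$ and every $k\ge3$ there is some $\eps>0$ such that
Conjecture~\ref{conj} holds whenever $1-\frac1k<p<1-\frac1k+\eps$.
\end{thm}

\begin{rem}
(1) Only $O_m(n^{m-1})$ closed walks of length $m$ repeat a vertex. So in the
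cases covered by the two theorems the least number of $m$-cycles is
$\bigl(\frac1{2m}F_m(p)+o(1)\bigr)n^m$.

(2) With $q=1-p$, the triple given by $a=q$, $r=1-kq$, and $b=q+r$ is admissible.
It describes a regular graph and shows that
\begin{equation}\label{eq:regular}
F_m(p)\le p^m-(k-1)q^m-(1-kq)^m\,.
\end{equation}

(3) The proofs also identify all minimisers in the limit; see Claim~\ref{main}.
They have $0<r<\frac b2$ and hence, in contrast to the situation for cliques, none
of them is complete multipartite.
\end{rem}

Let us place these results in their context. For cliques, the minimum was
conjectured by Lov\'asz and Simonovits~\cite{LS}. It was established for triangles
by Razborov~\cite{Raz}, for $K_4$ by Nikiforov~\cite{Nik}, and in general by
Reiher~\cite{Rei}; see~\cite{LLZ,MWZ} for recent extensions. For odd cycles,
Goodman~\cite{Goo} proved the lower bound $p^m-p(1-p)^{m-1}$ when $m=3$, and the
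case $m=5$ was treated in~\cite{BDLP}. Im, Kim, and Yang~\cite{IKY} obtained this
bound for all odd $m$ and $p\ge\frac23$, and they announce a companion paper on
the range $\frac12<p<\frac23$. Kim~\cite{Kim} studies bounds of this type for
general graphs. The Goodman-type bound is attained at the Tur\'an densities
$p=1-\frac1k$, but not between them. Conjectured optima for odd cycles have been
examined numerically by Kim, Baek, Lee, and Yang~\cite{KBLY}. To our knowledge,
the minimum was not previously known for any odd $m\ge5$ and any $p$
satisfying~\eqref{eq:range}.

We take from Reiher's proof, which builds on those of Razborov and Nikiforov, the
idea of passing to an extremal weighted graph and playing two Lagrange conditions
against each other: an equation for every vertex and an inequality for every
pair. The induction over neighbourhoods used for cliques is not available for
cycles, and we replace it by a study of long walks in the complement. Separating
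the principal direction from the rest of the spectrum is a familiar device for
counting cycles, used for instance in~\cite{CGKN,IKY}. The metric in the third
step of our main proof is the diffusion distance of Coifman and Lafon~\cite{CL}.

\section{Weighted graphs}

Let $V$ be an atomless standard measure space of finite positive measure $|V|$.
A \emph{kernel} is a bounded symmetric measurable function
$A\colon V^2\to\mathbb R$, and its \emph{rows} are the functions
$A_x=A(x,\cdot)$. We regard $A$ as an operator on $L^2(V)$, with operator norm
$\|A\|$, and $A^j$ always denotes the kernel of the $j$-th operator power. The
symbols $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ refer to the $L^1$, $L^2$,
and supremum norms. We write $(f\otimes f)(x,y)=f(x)f(y)$, and a number added to a
kernel stands for a constant kernel. Eigenfunctions with nonzero eigenvalue are
taken to satisfy their eigenvalue equation at every point. For $j\ge2$ the trace
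$\tr A^j=\int A^j(x,x)\,dx$ is the sum of the $j$-th powers of the eigenvalues,
and
\begin{equation}\label{eq:entry}
|A^j(x,y)|=|\ip{A_x}{A^{j-2}A_y}|\le\|A_x\|_2\,\|A_y\|_2\,\|A\|^{j-2}\,.
\end{equation}

A \emph{weighted graph} is a kernel $W$ with values in $[0,1]$, that is, a graphon
whose measure need not be normalised. Its \emph{edge density} and its
\emph{$m$-cycle density} are
\[
t(K_2,W)=\|W\|_1/|V|^2\qquad\text{and}\qquad t(C_m,W)=\tr W^m/|V|^m\,.
\]
The \emph{degree} of $x$ is $\deg(x)=\ip{W_x}1$, and $W$ is \emph{$r$-regular} if
almost all degrees equal $r$. The \emph{join} $A\vee A'$ of two weighted graphs is
defined on the disjoint union of their vertex sets and gives weight $1$ to all
pairs between these sets.

From now on $m\ge5$ is odd and $p$, $k$ satisfy~\eqref{eq:range}. We shall prove
the following statement under the hypotheses of either of our theorems.

\begin{claim}\label{main}
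If $W$ is a weighted graph with $|V|=1$ and $t(K_2,W)\ge p$, then
\[
t(C_m,W)\ge F_m(p)\,.
\]
Equality holds if and only if, up to null sets, $W$ is the join of $k-1$ edgeless
weighted graphs of measure $a$ and an $r$-regular weighted graph $A$ of measure
$b$ with $\tr A^m=0$, where $(a,b,r)$ is an admissible triple
minimising~\eqref{eq:F}.
\end{claim}

Conjecture~\ref{conj} follows by representing each vertex of a graph by an
interval of length~$\frac1n$.

We call $W$ \emph{extremal} if it minimises $t(C_m,W)$ subject to $t(K_2,W)\ge p$.
Extremal weighted graphs exist, because the space of graphons is compact in the
cut distance and densities are continuous on it~\cite{Lov}. If $|V|=1$ and
$t(K_2,W)=p'>\frac12$, then the largest eigenvalue of $W$ is at least $p'$, while
the squares of the others sum to at most $p'-p'^2<p'^2$. Hence $t(C_m,W)>0$. In
particular, an extremal $W$ has $t(K_2,W)=p$, for otherwise we could improve it by
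multiplying it by a constant less than $1$.

\section{Joins}

We say that a weighted graph \emph{splits} if, up to null sets, it is the join of
$k$ weighted graphs each of which has edge density less than $\frac12$. This
section reduces our task to a structural one.

\begin{prop}\label{prop:join}
Suppose that $m\ge7$ or $k\ge3$. If every extremal weighted graph splits, then
Claim~\ref{main} holds.
\end{prop}

Put $w_j(A)=\ip1{A^j1}$ for $j\ge0$. Cutting a closed walk in a join into maximal
segments staying on one side, we see that
\begin{equation}\label{eq:join}
\tr(A\vee A')^m=\tr A^m+\tr A'^m+\Phi\,,
\end{equation}
where $\Phi$ is a fixed polynomial with nonnegative coefficients in the numbers
$w_j(A)$ and $w_j(A')$. The inequality of Blakley and Roy~\cite{BR} states that
\begin{equation}\label{eq:BR}
w_j(A)\ge br^j\qquad\text{if $A$ has measure $b$ and average degree $r$,}
\end{equation}
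and regular weighted graphs attain equality. For $0\le r\le\frac b2$ let $H(b,r)$
consist of two edgeless classes of measure $\frac b2$ with constant weight $2r/b$
between them. It is $r$-regular and satisfies $\tr H(b,r)^m=0$.

\begin{claim}\label{cl:exchange}
Let $A=H(b_1,r_1)\vee H(b_2,r_2)$, where $0<r_i<\frac12b_i$. There is a weighted
graph $A^*$ with $\tr(A^*)^m<\tr A^m$ and $w_j(A^*)\le w_j(A)$ for all $j$, where
equality holds for $j=0,1$.
\end{claim}

\begin{proof}
On functions that are constant on both parts, $A$ acts as the matrix
$\bigl(\begin{smallmatrix}r_1&b_2\\ b_1&r_2\end{smallmatrix}\bigr)$. Its
characteristic polynomial is $z^2-c_1z-c_2$, where $c_1=r_1+r_2$ and
$c_2=b_1b_2-r_1r_2$ are positive. If $z_1,z_2$ denote the roots, then
\[
\tr A^m=z_1^m+z_2^m-r_1^m-r_2^m\,,\qquad w_{j+2}(A)=c_1w_{j+1}(A)+c_2w_j(A)\,,
\]
and
\[
w_1(A)=2b_1b_2+\tfrac12(b_1+b_2)(r_1+r_2)+\tfrac12(b_2-b_1)(r_2-r_1)\,.
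\]
For small $\eps>0$, choose $b_1'<b_2'$ and $r_1'<r_2'$ with the same sums as
before and with $b_1'b_2'=b_1b_2-\eps$ and $r_1'r_2'=r_1r_2-\eps$. We still have
$0<r_i'<\frac12b_i'$, so $A'=H(b_1',r_1')\vee H(b_2',r_2')$ is defined. The numbers
$c_1,c_2$ are unchanged, and convexity gives $\tr A'^m<\tr A^m$. By the
Cauchy--Schwarz inequality,
\[
(b_2'-b_1')(r_2'-r_1')=\sqrt{(b_2-b_1)^2+4\eps}\,\sqrt{(r_2-r_1)^2+4\eps}
\ge(b_2-b_1)(r_2-r_1)+4\eps\,,
\]
whence $\kappa=w_1(A)/w_1(A')\le1$. Let $A^*=\kappa A'$. The sequence $w_j(A^*)$
has the same two initial terms as $w_j(A)$ and obeys the recursion with the
coefficients $\kappa c_1\le c_1$ and $\kappa^2c_2\le c_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:join}]
Suppose first that $A\vee A'$ is extremal and that $A$ has measure $b$ and average
degree $r\le\frac b2$. By~\eqref{eq:join} and~\eqref{eq:BR}, the join
$H(b,r)\vee A'$ is extremal as well, and $\tr A^m=0$. If $m\ge7$ or $w_1(A')>0$,
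then $A$ is moreover regular. This is clear for $r=0$. For $r>0$ we note that
$\Phi$ contains the monomial
\[
w_2(A)w_1(A)w_0(A)^{(m-7)/2}w_0(A')^{(m-3)/2}\quad\text{if }m\ge7\,,\qquad
w_2(A)w_1(A')\quad\text{if }m=5\,.
\]
So extremality forces $w_2(A)=br^2$, which means that the degrees in $A$ have
variance zero.

Now let $W=A^{(1)}\vee\dots\vee A^{(k)}$ be extremal with $|V|=1$, where $A^{(i)}$
has measure $b_i$ and average degree $r_i<\frac12b_i$. By the previous paragraph,
each $A^{(i)}$ is regular and has $m$-cycle density zero, and the join of the
$H(b_i,r_i)$ is extremal. Claim~\ref{cl:exchange} and~\eqref{eq:join} show that at
most one $r_i$ is positive. Since $p>1-\frac1k$, exactly one is, say $r_k$. For
$i<j<k$ the first paragraph applies to the complete bipartite graph
$A^{(i)}\vee A^{(j)}$ and yields $b_i=b_j$.

Thus $W$ has the shape described in Claim~\ref{main} for some admissible triple.
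By~\eqref{eq:join}, every weighted graph of this shape has $m$-cycle
density~\eqref{eq:F}. Since every admissible triple can be realised, both
assertions of the claim follow.
\end{proof}

\section{Variational and spectral preparations}\label{sec:prep}

Let $W$ be extremal. For the rest of the article we scale the measure so that
\[
|V|=s=\frac1{1-p}=k+\theta\,,\qquad 0<\theta<1\,.
\]
The complement $U=1-W$ then has average degree $1$, and $W$ has average degree
$D=s-1\ge\frac s2$. The bound~\eqref{eq:regular} becomes
\begin{equation}\label{eq:H}
\tr W^m\le D^m-(k-1)-\theta^m\,.
\end{equation}

\begin{claim}\label{cl:lagrange}
After a modification on null sets, there are numbers $\lambda>0$ and $\mu$ such
that, with $G=W^{m-1}-\lambda$, all $x,y\in V$ satisfy
\begin{gather}
G(x,y)\le0\ \text{ if }W(x,y)>0\,,\qquad G(x,y)\ge0\ \text{ if }W(x,y)<1\,,
\label{eq:E}\\
W^m(x,x)=2\lambda\deg(x)-\mu\,.\label{eq:V}
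\end{gather}
\end{claim}

\begin{proof}
Given a weighted graph $W'$ on $V$ and a bounded function $g$ with $\int g=0$,
replace $W$ by $W+t(W'-W)$ and $dx$ by $(1+tg(x))\,dx$, where $t\ge0$ is small.
The derivatives of $\|W\|_1$ and $\frac1m\tr W^m$ at $t=0$ are
\[
X=\ip{W'-W}1+2\ip g{\deg}\quad\text{and}\quad
Y=\ip{W'-W}{W^{m-1}}+\int g(x)W^m(x,x)\,dx\,.
\]
The pairs $(X,Y)$ form a convex set. It contains the origin and a point with
$X>0$, and by extremality it avoids the quadrant $X>0>Y$. So there is some
$\lambda\ge0$ such that $Y\ge\lambda X$ for all $W'$ and $g$. This
gives~\eqref{eq:E} and~\eqref{eq:V} almost everywhere. Moreover
$0<\tr W^m\le\lambda\|W\|_1$.

After deleting a null set from $V$, every $x$ satisfies~\eqref{eq:V}, and also
\eqref{eq:E} for almost all $y$. Now set $W=1$ where $G<0$ and $W=0$ where $G>0$.
Each row changes on a null set only, so the degrees and the kernels $W^j$ with
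$j\ge2$ are unaffected.
\end{proof}

By~\eqref{eq:E} we have $0\le W^m(x,x)\le\lambda\deg(x)$. With~\eqref{eq:V} this
gives $\lambda\deg(x)\le\mu\le2\lambda\deg(x)$ for all $x$, and therefore
\begin{equation}\label{eq:deg}
W^m(x,x)\le\mu\qquad\text{and}\qquad\deg(x)\ge\tfrac D2\ge\tfrac s4\,.
\end{equation}
Equation~\eqref{eq:V} says that the quadratic function
\[
Q(f)=\ip f{W^{m-2}f}-2\lambda\ip f1+\mu
\]
vanishes on every row of $W$. Expanding around a row we obtain
\begin{equation}\label{eq:Q}
Q(W_x+f)=2\ip f{G_x}+\ip f{W^{m-2}f}\,.
\end{equation}

Let $\rho\in[D,s]$ be the largest eigenvalue of $W$ and let $\psi\ge0$ be a
corresponding unit eigenfunction. Put $e=s^{-1/2}$, viewed also as a constant
function, and $T=W-\rho\,\psi\otimes\psi$. Then
$W^j=\rho^j\,\psi\otimes\psi+T^j$ and $\|T_x\|_2^2\le\|W_x\|_2^2\le s$.
By~\eqref{eq:H} and $\|W\|_2^2\le sD$ we have
\begin{equation}\label{eq:T}
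-\tr T^m\ge k-1+\theta^m+(\rho^m-D^m)\qquad\text{and}\qquad\|T\|_2^2\le D\,.
\end{equation}

\begin{claim}\label{cl:psi}
We have $\|\psi-e\|_2^2\le4(\rho-D)\le\frac4m$. If $m\ge1600$, then
$\frac15e\le\psi\le2e$ everywhere.
\end{claim}

\begin{proof}
From~\eqref{eq:T} we get $\rho^m-D^m\le D^{m/2}$ and thus $\rho-D\le\frac1m$.
As $-\tr T^m\ge1$, the squares of the negative eigenvalues of $T$ sum to at least
$1$. So no eigenvalue of $T$ exceeds $\sqrt{D-1}\le\rho-\frac12$. Writing
$c=\ip e\psi\in[0,1]$ we infer $D=\ip e{We}\le\rho-\frac12(1-c^2)$, whence
$\|\psi-e\|_2^2=2(1-c)\le4(\rho-D)$. Finally, $\rho\psi(x)=\ip{W_x}\psi$ is at most
$\sqrt s=se$, and by~\eqref{eq:deg} it is at least
$\bigl(\frac14-\frac2{\sqrt m}\bigr)se$.
\end{proof}

Although the principal part of $W^{m-1}$ can be exponentially larger than the
rest, the edge condition prevents it from varying faster.

\begin{claim}\label{cl:lip}
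If $m\ge1600$, then all $x,y\in V$ satisfy
\[
e\rho^{m-1}|\psi(x)-\psi(y)|\le5\,\|T^{m-1}_x-T^{m-1}_y\|_\infty
\quad\text{and}\quad
\|G_x-G_y\|_\infty\le11\,\|T^{m-1}_x-T^{m-1}_y\|_\infty\,.
\]
\end{claim}

\begin{proof}
If $\psi(x)>\psi(y)$, then $W(x,z)>W(y,z)$ for some $z$. By~\eqref{eq:E} we have
$G(x,z)\le0\le G(y,z)$, so that
\[
\rho^{m-1}\bigl(\psi(x)-\psi(y)\bigr)\psi(z)\le T^{m-1}(y,z)-T^{m-1}(x,z)\,.
\]
The first estimate follows from $\psi\ge\frac15e$, and it implies the second
because $\psi\le2e$.
\end{proof}

\section{Densities of long cycles}

In view of Proposition~\ref{prop:join}, the next result implies
Theorem~\ref{thm:long}.

\begin{thm}\label{thm:split}
There is some $m_0$ such that for all odd $m\ge m_0$ and all $p$, $k$
satisfying~\eqref{eq:range}, every extremal weighted graph splits.
\end{thm}

Here is a sketch of the argument. When $p$ is close to $\frac12$, two eigenvalues
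dominate, and the vertex equation forces every vertex to resemble one of two model
vertices. Otherwise Claim~\ref{cl:lip} makes $U$ regular up to an exponentially
small error. The two Lagrange conditions then say that $G$ is approximately
$\tau-\frac12\Delta$, where $\tau$ is a constant and $\sqrt\Delta$ is a
pseudometric comparing long walks in $U$. If $\tau$ is small, the edges of $U$ are
short and $U$ falls into $k$ components. If not, we find $k+1$ independent sets
of~$W$. A convexity argument shows that almost all edges missing between them
belong to a single pair of sets, and the edge condition turns ``almost all'' into
``all''.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Assume that there is a sequence of counterexamples with $m\to\infty$. The
parameters $p$ and $k$ may vary along it. All asymptotic notation refers to this
sequence and is uniform in the vertices and indices involved, and we discard
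finitely many terms whenever convenient. Error terms in equations between kernels
are meant pointwise. Passing to a subsequence, we may suppose that either $D\to1$
or $D$ is bounded away from $1$. The first step deals with the former case and the
other steps with the latter.

\step{First Step: Almost bipartite graphs.}
Suppose that $D\to1$, so that $k=2$, $D=1+\theta$, and $\theta\to0$. Let $-\beta$
be the least eigenvalue of $W$, let $\phi$ be a unit eigenfunction for it, and
write $T=-\beta\,\phi\otimes\phi+R$. By~\eqref{eq:T} we have $\beta^{m-2}D\ge1$
and hence $\beta^2\ge1/D\ge1-\theta$. Consequently
\begin{equation}\label{eq:budget}
(\rho^2-D^2)+\|R\|_2^2+\bigl(\|W\|_1-\|W\|_2^2\bigr)=D-\beta^2\le2\theta\,,
\end{equation}
where the three summands are nonnegative. Thus $\rho$ and $\beta$ are
$1+O(\theta)$, we have $\rho/\beta\ge\sqrt{1+\theta}$, and $B=\beta^m$ is at least
$\frac12$. The functions $\psi$ and $\phi$ are uniformly bounded,
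and~\eqref{eq:entry} gives $R^j=O(\theta)$ for all $j\ge4$.

Let $V_1=\{\phi>0\}$, $V_2=V\smallsetminus V_1$, and $\chi=e(1_{V_1}-1_{V_2})$.
Since $\beta=-\ip\phi{W\phi}\le\frac12\|\phi\|_1^2$, we have
$\ip\phi\chi=e\|\phi\|_1\ge1-O(\theta)$. So $\|\phi-\chi\|_2^2=O(\theta)$, and
Claim~\ref{cl:psi} gives $\|\psi-e\|_2^2=O(\theta)$. In particular
$|V_i|=1+o(1)$. The complete bipartite graph
$K=\frac s2(e\otimes e-\chi\otimes\chi)$ satisfies, by~\eqref{eq:budget},
\[
\|W-K\|_1=\|W-K\|_2^2+\|W\|_1-\|W\|_2^2=O(\theta)\,.
\]
Choose $x_i\in V_i$ with $\|W_{x_i}-K_{x_i}\|_1=O(\theta)$ for $i=1,2$. Then each
of $\psi(x_1)$, $\psi(x_2)$, $\phi(x_1)$, and $-\phi(x_2)$ equals $2^{-1/2}+o(1)$.
Both $|\psi(u)-\psi(v)|$ and $|\phi(u)-\phi(v)|$ are $O(\|W_u-W_v\|_1)$, whence
\begin{equation}\label{eq:step}
\int_{V_i}\bigl(|\psi-\psi(x_i)|+|\phi-\phi(x_i)|\bigr)=O(\theta)\,.
\end{equation}
Claim~\ref{cl:lip} yields
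\begin{equation}\label{eq:lip2}
\rho^m|\psi(u)-\psi(v)|+\|G_u-G_v\|_\infty
=O(B)\bigl(|\phi(u)-\phi(v)|+\theta\bigr)\,.
\end{equation}
As $G$ takes a nonnegative and a nonpositive value, it follows that $G=O(B)$.
Together with~\eqref{eq:step} it also follows that for $v\in V$ and $f=O(1)$ we
have
\begin{equation}\label{eq:Gstep}
\ip f{G_v}=G(v,x_1)\int_{V_1}f+G(v,x_2)\int_{V_2}f+O(B\theta)\,.
\end{equation}

Put $N_i=W^m(x_i,x_i)$ and $\kappa=2W^m(x_1,x_2)-N_1-N_2$. We need three estimates
on these numbers. First, by~\eqref{eq:lip2},
\[
\kappa=B\bigl(\phi(x_1)-\phi(x_2)\bigr)^2-\rho^m\bigl(\psi(x_1)-\psi(x_2)\bigr)^2
+O(\theta)=(2+o(1))B\,.
\]
Second, using $\rho/\beta\ge\sqrt{1+\theta}$ we get
\[
N_i\ge N_i-\beta^{m-5}W^5(x_i,x_i)
=\rho^5\psi(x_i)^2(\rho^{m-5}-\beta^{m-5})+O(B\theta)\ge\tfrac15Bm\theta\,.
\]
Third, $G_{x_1}$ is negative only where $W_{x_1}=1$, and
$\ip{W_{x_1}}{W_{x_2}}=O(\theta)$. So~\eqref{eq:V} gives
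$\kappa+N_1-\mu=2\ip{W_{x_2}}{G_{x_1}}\ge-O(B\theta)$. By symmetry
and~\eqref{eq:deg},
\begin{equation}\label{eq:Ni}
\mu-\kappa-O(B\theta)\le N_i\le\mu\qquad(i=1,2)\,.
\end{equation}

Now consider an arbitrary vertex $v$. There are $\alpha_1,\alpha_2=O(1)$ such that
$f=\alpha_1W_{x_1}+\alpha_2W_{x_2}-W_v$ is orthogonal to $\psi$ and $\phi$.
By~\eqref{eq:step} this entails $\int_{V_i}f=O(\theta)$ for $i=1,2$. As
$0\le W_v\le1$, both $\alpha_i$ are therefore within $O(\theta)$ of $[0,1]$.
Furthermore $\ip f{W^{m-2}f}=\ip f{R^{m-2}f}=O(\theta)$, so~\eqref{eq:Q}
and~\eqref{eq:Gstep} give $Q(W_v+f)=O(B\theta)$. Evaluating the left side by means
of~\eqref{eq:V} and setting $\sigma=\alpha_1+\alpha_2-1$, we arrive at
\[
\kappa\alpha_1\alpha_2+\sigma(\alpha_1N_1+\alpha_2N_2-\mu)=O(B\theta)\,.
\]
Let $N=\min\{N_1,N_2\}$. By~\eqref{eq:Ni}, the bracket lies between
$\sigma N-\kappa-O(B\theta)$ and $\sigma\mu+O(B\theta)$. Hence
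\begin{align*}
\kappa\alpha_1\alpha_2+N\sigma^2&\le O(B\theta)\qquad\text{if }\sigma\le0\,,\\
\kappa(1-\alpha_1)(1-\alpha_2)+N\sigma^2&\le O(B\theta)\qquad\text{if }\sigma\ge0\,.
\end{align*}
In either case the first summand is at least $-O(B\theta)$. So $\sigma^2=O(1/m)$
and $\alpha_1\alpha_2=o(1)$, which means that $(\alpha_1,\alpha_2)$ is within
$o(1)$ of $(1,0)$ or $(0,1)$.

As $\phi(v)=\alpha_1\phi(x_1)+\alpha_2\phi(x_2)$, we have shown that
$\phi=\phi(x_i)+o(1)$ throughout $V_i$. By~\eqref{eq:lip2}, then,
$G=G(x_i,x_j)+o(B)$ on $V_i\times V_j$. Since $p>\frac12$, we may assume that $W$
is positive somewhere on $V_1\times V_1$, so that $G(x_1,x_1)\le o(B)$. Finally,
\eqref{eq:Q} and~\eqref{eq:Gstep} applied to $f=W_{x_2}-W_{x_1}$ give
\[
\kappa=2\ip{W_{x_2}-W_{x_1}}{G_{x_1}}=2G(x_1,x_1)-2G(x_1,x_2)+o(B)\,.
\]
Thus $G\le-B+o(B)<0$ on $V_1\times V_2$, and $W=1$ there by~\eqref{eq:E}. Both
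classes have edge density $o(1)$, so $W$ splits. This is a contradiction.

\step{Second Step: Passing to the complement.}
From now on $D$ is bounded away from $1$. Put $\xi=\sup\psi-\inf\psi$ and
$\zeta=\psi-e$. Since $\psi$ and $e$ are nonnegative unit vectors, $|\zeta|\le\xi$.
We write $\tO(t)$ for quantities bounded in absolute value by $(ms)^Ct$ for some
constant $C$. Claim~\ref{cl:lip}, \eqref{eq:entry}, and~\eqref{eq:T} give
$\xi\le10s^{3/2}D^{-m/2}$. As $s\le2D$, every term $\tO(\xi)$ is $o(1)$.

The equation $\rho\psi(x)=\ip{W_x}\psi$ shows $\deg(x)=\rho+\tO(\xi)$. Averaging
gives $\rho=D+\tO(\xi)$, so the degree function $d=U1$ of the complement satisfies
$d=1+\tO(\xi)$. Moreover, the kernel
\[
M=\psi\otimes\psi-T=(1+\rho)\,\psi\otimes\psi-W
\]
equals $U+\tO(\xi)$. For both $U$ and $M$, the entries, the $L^1$-norms of the
rows, and hence the operator norms are at most $1+\tO(\xi)$. By telescoping we
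obtain, for $1\le j\le m$,
\begin{equation}\label{eq:powers}
U^j=M^j+\tO(\xi)=\tfrac1s+(-T)^j+\tO(\xi)\,,\quad U^j\le1+\tO(\xi)\,,\quad
U^j1=1+\tO(\xi)\,.
\end{equation}
In particular $T^{m-1}=O(1)$, and Claim~\ref{cl:lip} now gives
$e\rho^{m-1}\xi=O(1)$. Set
\[
S=U^{m-1}\qquad\text{and}\qquad
h=\tfrac12\bigl(\lambda+\tfrac1s-\tfrac1s\rho^{m-1}\bigr)-e\rho^{m-1}\zeta\,.
\]
Expanding $\psi\otimes\psi$, and using Claim~\ref{cl:lip} once more, we find
\begin{gather}
G(x,y)=S(x,y)-h(x)-h(y)+\tO(\xi)\,,\label{eq:G}\\
|h(x)-h(y)|\le5\|S_x-S_y\|_\infty+\tO(\xi)\,.\label{eq:h}
\end{gather}
As $G$ takes a nonnegative and a nonpositive value, these imply $h=O(1)$.

Next we translate the vertex equation. By~\eqref{eq:Q}, the quantity
\[
Q(1)=2\ip{U_x}{G_x}+\ip{U_x}{T^{m-2}U_x}+\rho^{m-2}\ip{U_x}\psi^2
\]
does not depend on $x$. Up to $\tO(\xi)$, the first summand is
$2U^m(x,x)-2h(x)-2(Uh)(x)$ and the second is $\frac1s-U^m(x,x)$. Further,
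$\ip{U_x}\psi=c-\rho\zeta(x)$ with $c=\ip1\psi-\rho e=e+\tO(\xi)$. Since
$e\rho^{m-1}\xi=O(1)$, the third summand is a constant plus $2h(x)+\tO(\xi)$. So
there is a number $\tau=O(1)$ with
\begin{equation}\label{eq:tau}
U^m(x,x)-2(Uh)(x)=\tau+\tO(\xi)\qquad\text{for all }x\in V\,.
\end{equation}
We may assume that $\tau$ converges to some $\tau_0$.

We shall twice need the following sharper bound on $\xi$.

\smallskip
\begin{itemize}
\item[$(*)$] \emph{Let $V=V_1\cup\dots\cup V_n$ be a partition and let $\eps=o(1)$
be such that $\|U_x-1_{V_i}\|_1\le\eps$ whenever $x\in V_i$. Then every term
$\tO(\xi)$ is at most $o(1)\cdot\eps$.}
\end{itemize}
\smallskip

\noindent
Indeed, for $x,y\in V_i$ we have $\|S_x-S_y\|_\infty=O(\eps)$, so~\eqref{eq:h}
gives
\begin{equation}\label{eq:Uh}
Uh=h+O(\eps)+\tO(\xi)\,.
\end{equation}
For such $x,y$ we also have $\int_{V_i}U_x\ge1-\eps-\tO(\xi)$ and
$U^2(x,y)\ge1-3\eps-\tO(\xi)$. Counting walks inside $V_i$ we get
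$U^m(x,x)=1+\tO(\eps+\xi)$. Now~\eqref{eq:tau} shows that
$e\rho^{m-1}\xi=\sup h-\inf h=\tO(\eps+\xi)$. Since $\rho^{m-1}$ outgrows every
power of $ms$, this proves~$(*)$.

\step{Third Step: The diffusion distance.}
By~\eqref{eq:T} and~\eqref{eq:powers},
\begin{equation}\label{eq:trU}
\tr U^m\ge k+\theta^m-\tO(\xi)\,.
\end{equation}
Note that $1\le\|U\|\le1+\tO(\xi)$, and let $\nu$ run through the eigenvalues of
$U/\|U\|$. These lie in $[-1,1]$ and satisfy $\sum\nu^2\le s$. Hence
\begin{equation}\label{eq:nu}
\sum\nu^2(1-\nu^{m-2})\le1+o(1)\,,
\end{equation}
all summands being nonnegative. We contend that
$\sum\nu^{m-3}(1-\nu)=o(1)$. For $\nu\ge0$ we use
$(m-4)\nu^{m-3}(1-\nu)\le\nu^2(1-\nu^{m-2})$. For $\nu<0$, \eqref{eq:nu} gives
$\nu^2+|\nu|^m\le1+o(1)$, which forces $\nu^{m-5}=o(1)$, and the squares of these
$\nu$ sum to at most $1+o(1)$. This proves the contention, and consequently
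\begin{equation}\label{eq:SU}
U^m=S+o(1)\qquad\text{and}\qquad\tr U^m=\tr S+o(1)\,.
\end{equation}

Put $g(x)=S(x,x)$ and
\[
\Delta(x,y)=g(x)+g(y)-2S(x,y)=\bigl\|U^{(m-1)/2}_x-U^{(m-1)/2}_y\bigr\|_2^2\,.
\]
Then $\sqrt\Delta$ is a pseudometric, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:SDelta}
\|S_x-S_y\|_\infty\le2\sqrt{\Delta(x,y)}\,.
\end{equation}
Consider the functions $f=g-2h-\tau$ and
\[
E(x)=\ip{U_x}{\Delta_x}=d(x)g(x)+(Ug)(x)-2U^m(x,x)\ge0\,.
\]
From~\eqref{eq:SU} we get $\int E=o(1)$. From~\eqref{eq:SU} and~\eqref{eq:tau} we
get
\[
f=2(Uh-h)+o(1)\qquad\text{and}\qquad E=Uf+o(1)\,.
\]
By~\eqref{eq:h}, \eqref{eq:SDelta}, and Cauchy--Schwarz, the first equation implies
$|f|\le O(\sqrt E)+o(1)$. The second then yields
$E(x)\le O\bigl(\|U_x\|_2\,\|\sqrt E\|_2\bigr)+o(1)=o(1)$. So both $E$ and $f$ are
uniformly $o(1)$, and~\eqref{eq:G} becomes
\begin{equation}\label{eq:metric}
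G=\tau_0-\tfrac12\Delta+o(1)\,.
\end{equation}

\step{Fourth Step: The case $\tau_0\le0$.}
Let $\Gamma$ be the graph on $V$ formed by the pairs with $U(x,y)>0$. If
$\tau_0\le0$, then~\eqref{eq:E} and~\eqref{eq:metric} show that $\Delta=o(1)$ on
the edges of $\Gamma$.

Fix a vertex $x$ and a measurable set $X$ all of whose points have distance at
most $7$ from $x$ in $\Gamma$. For $z\in X$ we have $g(z)=S(x,z)+o(1)$
by~\eqref{eq:SDelta}. Moreover $1-g\ge-\tO(\xi)$ everywhere, and
$\int(1-g)\le1+o(1)$ by~\eqref{eq:trU} and~\eqref{eq:SU}. Therefore
\begin{equation}\label{eq:ball}
(1-o(1))|X|\le\int_XS_x+\int_X(1-g)\le2+o(1)\,.
\end{equation}
Every neighbourhood in $\Gamma$ has measure at least $1-\tO(\xi)$. A shortest path
with six edges would contain three vertices with disjoint neighbourhoods, contrary
to~\eqref{eq:ball}. So every component $Y$ of $\Gamma$ has diameter at most $5$,
and $S$ is constant on $Y\times Y$ up to $o(1)$. For $x\in Y$ the function $S_x$
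has integral $1+o(1)$ and vanishes outside $Y$, and by~\eqref{eq:ball} its support
has measure at most $2+o(1)$. Thus $S\ge\frac12-o(1)$ on $Y\times Y$. It follows
that $Y=\{S_x>0\}$ is measurable and that $\int_Yg=1+o(1)$.

Let $n$ be the number of components. On each of them $U$ has the largest
eigenvalue $1+\tO(\xi)$, and $\int_Yg$ is the sum of the $(m-1)$-st powers of all
its eigenvalues. So, apart from these $n$ largest ones, all $\nu$ satisfy
$\nu^{m-1}=o(1)$. By~\eqref{eq:nu} their total contribution to $\tr U^m$ is $o(1)$.
Hence~\eqref{eq:trU} gives
\[
n\ge k+\theta^m-o(1)\,.
\]

If $n\ge k+1$, then every component has measure at most
$s-k+\tO(\xi)\le1+\tO(\xi)$. So $(*)$ applies with $\eps=\tO(\xi)$ and yields
$\xi=0$. But then $d=1$ and $s\ge n\ge k+1$, which is false. Therefore $n=k$ and
$\theta^m=o(1)$, whence $\theta\le1-\frac1m$. Every component now has measure at
most $1+\theta+\tO(\xi)<2\inf d$, so the edge density of $W$ on it is less than
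$\frac12$. Thus $W$ splits, and this contradiction leaves us with $\tau_0>0$.

\step{Fifth Step: Finding $k+1$ independent sets.}
Choose $\eta>0$ with $\eta=o(1)$ and $\sup E=o(\eta)$. By Markov's inequality each
set $X(x)=\{z\colon\Delta(x,z)\le\eta\}$ has measure at least $1-o(1)$. If
$\Delta(x,y)\le\tau_0$, then $G_x>0$ on $X(x)\cup X(y)$ by~\eqref{eq:metric}. So
$U_x=1$ on this union, and its measure is at most $1+o(1)$. The two sets therefore
meet, and $\Delta(x,y)\le4\eta$.

It follows that $\Delta(x,y)\le\tau_0$ is an equivalence relation. Its classes
$V_1,\dots,V_n$ satisfy $U=1$ on $V_i\times V_i$ and
$1-o(1)\le|V_i|\le1+\tO(\xi)$. Write
\[
U=J+Z\,,\qquad\text{where }J=\sum_i1_{V_i}\otimes1_{V_i}\,.
\]
Then $Z\ge0$, and $\eps=\sup_x\|Z_x\|_1$ satisfies $\|Z\|\le\eps=o(1)$.

From $s=\|U\|_1\ge\sum|V_i|^2\ge s^2/n$ we get $n\ge s>k$. On the other hand, by
Weyl's inequalities $n$ of the eigenvalues $\nu$ are $1-o(1)$. For these we have
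$1-\nu^2\le o(1)\cdot\nu^2(1-\nu^{m-2})$, so~\eqref{eq:nu} gives
$n\le\sum\nu^2+o(1)\le s+o(1)$. We conclude that
\[
n=k+1\qquad\text{and}\qquad\delta:=1-\theta=o(1)\,.
\]
The numbers $1-|V_i|$ are at least $-\tO(\xi)$ and sum to $\delta$, so
$\eps\le\delta+\tO(\xi)$. Now $(*)$ shows that every term $\tO(\xi)$ is
$o(\delta)$, and hence
\begin{equation}\label{eq:Z}
\eps\le2\delta\,,\qquad\sum_i\bigl|1-|V_i|\bigr|\le2\delta\,,\qquad
\|Z\|_1=\sum_i|V_i|(1-|V_i|)=(1+o(1))\delta\,.
\end{equation}

Thus $\|M-J\|=O(\delta)$ and $\|M-J\|_2^2=O(\delta)$. Recall that $M\psi=\psi$. By
Weyl's inequalities the spectral decomposition of $M$ has the form
\[
M=\psi\otimes\psi+\sum_{i=1}^k\beta_i\,\phi_i\otimes\phi_i+R\,,\qquad
\beta_i=1-\ell_i\,,\quad O(\delta)\ge\ell_1\ge\dots\ge\ell_k\ge-\tO(\xi)\,,
\]
with $\|R\|=O(\delta)$. Also $\|R\|_2^2\le\|M-J\|_2^2=O(\delta)$, because $M-R$ is
a best approximation of rank $k+1$ to $M$. Therefore
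\begin{equation}\label{eq:beta}
-\tr T^j=\sum_i\beta_i^j+O(\delta^2)\qquad\text{for all odd }j\ge3\,.
\end{equation}

We use this first to count triangles. We have $\tr(J^2Z)=0$, while $\tr(JZ^2)$ and
$\tr Z^3$ are at most $\|Z1\|_2^2=O(\delta^2)$. So
$\tr U^3=k+1-3\delta+O(\delta^2)$. Goodman's identity reads
\[
\tr W^3+\tr U^3=s^3-3s^2+3\|d\|_2^2\ge D^3+1\,,
\]
and $\rho-D=\rho\|\zeta\|_2^2-\ip\zeta{W\zeta}=\tO(\xi^2)$. Hence
$-\tr T^3=\rho^3-\tr W^3\le k-3\delta+O(\delta^2)$. As $\beta_i^3\ge1-3\ell_i$, we
obtain from~\eqref{eq:beta} that
\begin{equation}\label{eq:ell}
\ell_1+\dots+\ell_k\ge\delta-O(\delta^2)\,.
\end{equation}

\step{Sixth Step: Locating the missing edges.}
Put $\omega=\min\{1,m\delta\}$, so that $\delta=o(\omega)$ and
$\frac35\omega\le1-\theta^m\le\omega$. We first show that $\ell_1$ dominates the
sum in~\eqref{eq:ell}. Let $a_i=1-\beta_i^m$ and
\[
\Sigma=\sum_{a_i>0}a_i\,,\qquad\Pi=\prod_{a_i>0}(1-a_i)\,,\qquad
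\Sigma'=\sum_{a_i<0}|a_i|=\tO(\xi)=o(\omega)\,.
\]
By~\eqref{eq:T} and~\eqref{eq:beta},
\[
\Sigma-\Sigma'\le1-\theta^m+o(\omega^2)\,.
\]
By~\eqref{eq:ell} we have $\prod\beta_i\le\exp(-\sum\ell_i)\le\theta+O(\delta^2)$,
and so
\[
\Pi(1+\Sigma')\le\prod_i\beta_i^m\le\theta^m+O\bigl(m\delta^2\exp(-m\delta/2)\bigr)
=\theta^m+o(\omega^2)\,.
\]
These two estimates imply $\frac12\omega\le1-\Pi\le\Sigma\le2\omega$ and
\[
\Pi-1+\Sigma\le\Sigma'(1-\Pi)+o(\omega^2)=o(\omega^2)\,.
\]
Write $\Sigma=\Sigma_1+\Sigma_2$ and $\Pi=\Pi_1\Pi_2$ by separating the odd indices
from the even ones. We have
$\Sigma_j\ge1-\Pi_j\ge1-\exp(-\Sigma_j)\ge\frac13\Sigma_j$. Since the $a_i$ are
nonincreasing, $\Sigma_1\ge\frac12\Sigma$ and $\Sigma_2\ge\frac12(\Sigma-a_1)$. Thus
\[
\Pi-1+\Sigma\ge(1-\Pi_1)(1-\Pi_2)\ge\tfrac1{36}\Sigma(\Sigma-a_1)\,,
\]
and $\Sigma-a_1=o(\omega)$. If $0<a_i=o(1)$, then $m\ell_i\le2a_i$. Hence
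\begin{equation}\label{eq:one}
m\sum_{i\ge2}|\ell_i|=o(\omega)\qquad\text{and, by~\eqref{eq:ell},}\qquad
\ell_1\ge(1-o(1))\delta\,.
\end{equation}

Next we determine $\phi=\phi_1$. It is uniformly bounded, as
$\beta_1|\phi(x)|\le\|M_x\|_2=O(1)$. The function $u=J\phi/\beta_1$ takes a
constant value $u_i$ on each $V_i$. From $\beta_1\phi=J\phi+Z\phi+\tO(\xi)$ we see
that $\|\phi-u\|_\infty$ and $\|\phi-u\|_2$ are $O(\delta)$. In particular
$\sum u_i^2=1+o(1)$. Moreover
\begin{align*}
\ell_1&=\tfrac12\iint U(x,y)\bigl(\phi(x)-\phi(y)\bigr)^2dx\,dy+\tO(\xi)\\
&=\tfrac12\iint Z(x,y)\bigl(u(x)-u(y)\bigr)^2dx\,dy+o(\delta)\,,
\end{align*}
because $J$ contributes only $O(\|\phi-u\|_2^2)$. Comparing this with~\eqref{eq:Z}
and~\eqref{eq:one}, we find two classes, say $V_1$ and $V_2$, such that
\[
\int_{V_1\times V_2}Z>0\qquad\text{and}\qquad(u_1-u_2)^2\ge2-o(1)\,.
\]
So $u_1^2$ and $u_2^2$ are $\frac12+o(1)$, and all other $u_i$ are $o(1)$.

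It remains to compute $G$. By~\eqref{eq:one}, the operator $M^2-M^{m-3}$ has norm
$o(\omega)$ on the orthogonal complement of $\phi$. Testing it against the rows of
$M$ we get
\[
M^4-M^{m-1}=\gamma\,\phi\otimes\phi+o(\omega)\,,\qquad\text{where }
\gamma=\beta_1^4-\beta_1^{m-1}\in[\tfrac12\omega,1]\,.
\]
In the expansion of $(J+Z)^4$, each term containing $Z$ is pointwise $O(\delta)$.
So $U^4=J+O(\delta)$, and~\eqref{eq:powers} gives
\[
S=J-\gamma\,u\otimes u+o(\omega)\qquad\text{and}\qquad
U^m(x,x)=\ip{U_x}{S_x}=1-\gamma u(x)^2+o(\omega)\,.
\]
By~\eqref{eq:tau} and~\eqref{eq:Uh} we have $2h=1-\tau-\gamma u^2+o(\omega)$.
Substituting into~\eqref{eq:G} we obtain
\[
G=\tau-1+\tfrac12\gamma(u_i-u_j)^2+o(\gamma)\qquad
\text{on }V_i\times V_j\text{ for }i\ne j\,.
\]
Since $\|Z\|_1=o(1)$, the kernel $W$ is positive somewhere on $V_1\times V_2$,
and~\eqref{eq:E} yields $\tau-1\le-\gamma+o(\gamma)$. On every other pair of
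distinct classes we therefore have $G\le-\frac34\gamma+o(\gamma)<0$ and thus
$W=1$.

So $W$ is the join of its restrictions to the $k$ sets
$V_1\cup V_2,V_3,\dots,V_{k+1}$. The first of these is bipartite and not complete
bipartite, so its edge density is less than $\frac12$. The others are edgeless.
Hence $W$ splits, which is the final contradiction.
\end{proof}

\section{Densities of short cycles}

Just above a Tur\'an density the Lagrange conditions suffice for every length. We
use the following part of~\cite[Theorem 1.1]{IKY}, which for $m=5$ goes back
to~\cite{BDLP}: for odd $m\ge3$ and $k\ge3$, the balanced complete $k$-partite
graphon is, up to cut distance zero, the only minimiser of $t(C_m,\cdot)$ at edge
density $1-\frac1k$.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Fix $m$ and $k$, and consider a sequence of extremal weighted graphs with
$\theta\to0$, normalised as in Section~\ref{sec:prep}. By
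Proposition~\ref{prop:join} it suffices to show that they eventually split. By
compactness, \eqref{eq:H}, and the result just quoted, they converge in the cut
distance to the balanced complete $k$-partite graphon. This is a step function
with values $0$ and $1$. Hence there are partitions $V=V_1\cup\dots\cup V_k$ with
$|V_i|=1+o(1)$ such that $W$ has $L^1$-distance $o(1)$ from the corresponding
complete $k$-partite graph.

Let $u(x)\in[0,1]^k$ list the averages of $U_x$ over the classes, and let
$\sigma(x)$ be the sum of its entries. Let $\mathbf e_1,\dots,\mathbf e_k$ be the
standard basis. Outside a set of measure $o(1)$, the vertices $x\in V_i$ satisfy
$u(x)=\mathbf e_i+o(1)$. If $\mathbf J$ denotes the $k\times k$ all-ones matrix,
then
\[
(\mathbf J-\mathbf I)^{m-2}=c\,\mathbf J-\mathbf I\,,\qquad\text{where }
c=\frac{(k-1)^{m-2}+1}k>1\,.
\]
Put $t=\lambda+c-(k-1)^{m-2}$. Whenever $u(x)=\mathbf e_i+o(1)$ and
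$u(y)=\mathbf e_j+o(1)$, we have
\begin{equation}\label{eq:Gshort}
G(x,y)=\ip{W_x}{W^{m-3}W_y}-\lambda=
\begin{cases}1-t+o(1)&\text{if }i=j\,,\\-t+o(1)&\text{if }i\ne j\,.\end{cases}
\end{equation}
So~\eqref{eq:E} gives $-o(1)\le t\le1+o(1)$.

Now let $x$ be any vertex, and write $u=u(x)$ and $\sigma=\sigma(x)$. Subtracting
from the equation $Q(1-U_x)=0$ the same equation for a typical vertex, we obtain
\[
c(\sigma-1)^2+2t(\sigma-1)+1-\sum_iu_i^2=o(1)\,.
\]
We have $\sum u_i^2\le1+(\sigma-1)^2$ if $\sigma\ge1$, and $\sum u_i^2\le\sigma^2$
if $\sigma\le1$. In both cases the left side is at least
$(c-1)(\sigma-1)^2-o(1)$. Hence $\sigma=1+o(1)$ and $\sum u_i^2=1+o(1)$, so $u$ is
within $o(1)$ of some $\mathbf e_i$.

After moving a set of measure $o(1)$ between the classes, \eqref{eq:Gshort}
therefore holds on all of $V_i\times V_j$. As $p>1-\frac1k$, the kernel $W$ is
positive somewhere inside a class, whence $t=1+o(1)$. Thus $G<0$ and $W=1$ between
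distinct classes. Each class has edge density $o(1)$, so $W$ splits.
\end{proof}

\end{document}
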